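\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\arabic*),nosep}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\Hrow}{H_{\mathrm{row}}}
\newcommand{\Hcol}{H_{\mathrm{col}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\smrk}{smrk}
\DeclareMathOperator{\cat}{cat}

\numberwithin{equation}{section}
\theoremstyle{plain}
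\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{question}[equation]{Question}

\title{Powers of polynomials: growth, ranks, and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flavi, Jelisiejew, and Micha{\l}ek asked which sequences occur as dimensions of the apolar algebras of the powers of a polynomial. We show that every Diophantine equation can be encoded in such a sequence, already for forms with coefficients $0$ and $1$. In particular, these sequences need not be eventually quasi-polynomial, and no algorithm decides whether two of them are equal. The same holds for the cactus ranks of powers. On the positive side, we determine the order of growth of the sequence for every polynomial, and that of the border ranks of the powers for every form.
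\end{abstract}
\maketitle

\section{Introduction}

The dimension of the apolar algebra $\Ap(f)$, that is, the number of linearly independent partial derivatives of $f$, is a basic measure of the complexity of a polynomial. Its graded pieces give the classical lower bounds for the border rank and the cactus rank. The subject of this article is its behavior under taking powers, recorded by the \emph{growth sequence}
\[
h_f(d)\coloneqq\dim_{\bbK}\Ap(f^d),\qquad d\geq 1.
\]

This sequence is known in few cases. For monomials it is elementary. For quadratic forms it follows from a theorem of Reznick \cite{Rez92}, see also \cite{GL19}, and for ternary quadrics Flavi \cite{Fla23} found the border ranks of all powers. The first general results are due to Flavi, Jelisiejew, and Micha{\l}ek \cite{FJM}. They prove that
\[
h_f(d)\leq\binom{h_f(1)+d-1}{d},
\]
and they characterize the polynomials, called \emph{encompassing}, for which equality always holds. They also show that it suffices to test equality for $d\leq\deg f$. For all other polynomials they leave two questions open, see \cite[Question~1.17]{FJM} and the paragraph after it:
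\begin{enumerate}
\item which sequences are growth sequences?
\item is a growth sequence determined by its first few terms?
\end{enumerate}

In all the cases above $h_f$ is a polynomial. One could expect it to behave like a Hilbert function in general, since it is bounded by the Hilbert function of the graded algebra generated by the partials of $f$. We show that this is correct for the order of growth (Theorem~\ref{teo:growth}), but that the exact values can express arbitrary Diophantine conditions (Theorem~\ref{teo:main}).

\subsection{Diophantine equations in apolar algebras}
We write $\bbN=\{0,1,\dots\}$, and $|\bft|$ denotes the sum of the entries of a vector $\bft$. A sequence is \emph{eventually quasi-polynomial} if, for some modulus, it agrees for large $d$ with a polynomial on each residue class. The main result is the following.

\begin{teo}\label{teo:main}
From any $P\in\bbZ[t_1,\dots,t_m]$ one can compute two forms $F,G$ and a polynomial $w\in\bbZ[t_1,\dots,t_m]$, positive on $\bbN^m$, such that:
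\begin{enumerate}
\item $F$ and $G$ have the same degree, the same number of variables, and coefficients in $\{0,1\}$;
\item $h_G$ is eventually quasi-polynomial;
\item for every $d\geq1$ we have
\[
h_F(d)=h_G(d)-\sum_{\substack{\bft\in\bbN^m,\ P(\bft)=0\\ 2|\bft|+2=d}}w(\bft).
\]
\end{enumerate}
\end{teo}

\begin{exam}\label{ex:primes}
Take $P=t_1t_2-t_1-t_2-t_3$. Its zeros with $|\bft|=k$ correspond to the factorizations $k=t_1t_2$ with $t_1+t_2\leq k$. Hence, for $k\geq2$,
\[
\dim_{\bbK}\Ap(F^{2k+2})=\dim_{\bbK}\Ap(G^{2k+2})\quad\text{if and only if}\quad k\text{ is prime}.
\]
By the Skolem--Mahler--Lech theorem, the series $\sum_d h_F(d)z^d$ is not rational. By the P\'olya--Carlson theorem, it has the unit circle as a natural boundary.
\end{exam}

Together with the negative solution of Hilbert's tenth problem, Theorem~\ref{teo:main} limits what any description of growth sequences can achieve.

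\begin{cor}\label{cor:undecidable}
None of the following problems can be solved by an algorithm:
\begin{enumerate}
\item given forms $F,G$ with coefficients in $\{0,1\}$, decide whether $h_F=h_G$;
\item given such a form $F$, decide whether $h_F$ is eventually quasi-polynomial;
\item for a suitable fixed pair of forms $F,G$, given $k\geq1$, decide whether $h_{F^k}=h_{G^k}$.
\end{enumerate}
\end{cor}

Part~(3) shows that the problem remains undecidable in a fixed number of variables. Part~(1) answers the second question above negatively. If arbitrary coefficients are allowed, that question has a negative answer already in a small format.

\begin{prop}\label{prop:quartics}
For every $N$ there are quartic forms $F,G$ in four variables such that $h_F(d)=h_G(d)$ for all $d\leq N$, but $h_F\neq h_G$.
\end{prop}

The closest precedent for Theorem~\ref{teo:main} that we know is the work of Anick \cite{Ani85}, who encoded Diophantine equations in Hilbert series of finitely presented \emph{noncommutative} algebras; see \cite{Poo14} for a survey of undecidable problems. Our mechanism is different. It is easy to make one entry of a catalecticant of $F^d$ vanish at prescribed exponents. The difficulty is to control the ranks of all catalecticants for all $d$. We use forms whose catalecticants split into tensor products of totally positive matrices with boundedly many rows and columns deleted. The rank of such a block is given by a count, except in one case, where it depends on a matrix of fixed size. We then encode $P$ in that matrix by Valiant's universality of the determinant \cite{Val79}.

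\subsection{The order of growth}
For a nonconstant $f\in\bbK[x_1,\dots,x_n]$ let
\[
Y_f\coloneqq\overline{\{t\,\nabla f(p)\mid t\in\bbK,\ p\in\bbK^n\}}\subseteq\bbK^n,\qquad \delta(f)\coloneqq\dim Y_f .
\]
By Euler's formula, for a form of degree at least two $\delta$ is the generic rank of the Hessian matrix. We write $a(d)=\Theta(b(d))$ if the ratio $a(d)/b(d)$ stays between two positive constants.

\begin{teo}\label{teo:growth}
For every nonconstant polynomial $f$ we have $h_f(d)=\Theta\bigl(d^{\delta(f)}\bigr)$.
\end{teo}

The link between maximal growth and dominant gradient maps in \cite[Theorem~1.16]{FJM} thus has an asymptotic counterpart for all polynomials. The qualitative problem of when the partials of all the powers of $f$ span the polynomial ring was raised by Pinkus and Wajnryb \cite{PW95}.

\subsection{Applications to ranks}
The exact rank formulas of \cite{FJM} concern twisted powers of forms with an encompassing dehomogenization. The following statement concerns ordinary powers of arbitrary forms.

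\begin{teo}\label{teo:ranks}
Let $F\in\bbK[x_1,\dots,x_n]$ be a nonzero form of degree $e\geq2$ whose Hessian matrix has generic rank $\delta$.
\begin{enumerate}
\item The border rank, the smoothable rank, the cactus rank, and the largest catalecticant rank of $F^d$ are all $\Theta(d^{\delta-1})$.
\item For a new variable $x_0$, the cactus rank and the middle catalecticant rank of $(x_0^eF)^d$ equal $h_F(d)$.
\end{enumerate}
Consequently, Theorem~\ref{teo:main} and Corollary~\ref{cor:undecidable} remain true if growth sequences are replaced by the sequences of cactus ranks of powers.
\end{teo}

\begin{exam}
Perazzo's cubic $y_0x_1^2+y_1x_1x_2+y_2x_2^2$ depends on five variables and has $\delta=4$. Its $d$-th power has $\Theta(d^4)$ independent partials and border rank $\Theta(d^3)$. A general form of degree $3d$ in five variables has border rank $\Theta(d^4)$.
\end{exam}

Our methods leave the following open.

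\begin{question}
Does $h_f(d)/d^{\delta(f)}$ always converge? Does Theorem~\ref{teo:main} hold with cubic forms, or with border ranks in place of $h_F$ and $h_G$?
\end{question}

\section{Preliminaries}
The field $\bbK$ is algebraically closed of characteristic zero. Intervals $[a,b]$ consist of integers. For a vector $\bfb$, the box $[0,\bfb]$ is the product of the intervals $[0,b_c]$.

\subsection{Apolarity and ranks}
The ring $\calD=\bbK[\partial_1,\dots,\partial_n]$ acts on $\bbK[x_1,\dots,x_n]$ by differentiation, and $\Ap(f)=\calD/\Ann(f)$. The dimension of $\Ap(f)$ is the rank of the bilinear form
\begin{equation}\label{eq:pairing}
\calD\times\calD\to\bbK,\qquad(\sigma,\sigma')\mapsto(\sigma\sigma'\circ f)(0).
\end{equation}
By Taylor's formula, all translates of $f$ lie in $\calD\circ f$. So every matrix of the shape $\bigl(f(p_a+q_b)\bigr)_{a,b}$ has rank at most $\dim_{\bbK}\Ap(f)$.

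A finite projective scheme is \emph{apolar} to a form $F$ if its saturated ideal annihilates $F$. The \emph{cactus rank} $\crk F$ is the least degree of an apolar scheme, and the \emph{smoothable rank} $\smrk F$ is the least degree of a smoothable one. The \emph{border rank} $\brk F$ is the least $r$ such that $F$ is a limit of sums of $r$ powers of linear forms. The \emph{catalecticant ranks} of $F$ are the values of the Hilbert function of $\Ap(F)$, and $\cat F$ denotes the largest one. We use the standard inequalities
\begin{equation}\label{eq:ranks}
\cat F\leq\brk F\leq\smrk F,\qquad\cat F\leq\crk F\leq\smrk F,
\end{equation}
and the fact that finite complete intersections are smoothable; see \cite{IK99} and \cite[\S2]{FJM}.

\subsection{Counting functions and Diophantine sets}\label{ssec:counting}
A \emph{Presburger set} is a subset of $\bbN^k$ defined by a first-order formula in linear inequalities with integer coefficients. If $S\subseteq\bbN\times\bbN^k$ is a Presburger set with finite fibers $S_d$, then $d\mapsto|S_d|$ is eventually quasi-polynomial \cite{Woo15}.

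By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Mat93}, every recursively enumerable set $\Sigma\subseteq\bbN$ has the form $\{p\mid\exists\,\bft\in\bbN^m\colon P_\Sigma(p,\bft)=0\}$ for an integer polynomial $P_\Sigma$. In particular, no algorithm decides whether an integer polynomial has a zero in natural numbers.

\subsection{A totally positive matrix}
Fix $D\in\bbN$. For $0\leq k\leq D$ put
\begin{equation}\label{eq:beta}
\gamma(k)\coloneqq k!\,(D-k)!=(D+1)!\int_0^\infty\frac{z^k\,dz}{(1+z)^{D+2}}.
\end{equation}
Let $\Omega$ be a finite set. For $X,X'\subseteq\bbN^\Omega$ with $X+X'\subseteq[0,D]^\Omega$ define
\[
\Gamma(X,X')\coloneqq\Bigl(\prod_{c\in\Omega}\gamma(\mu_c+\mu'_c)\Bigr)_{\mu\in X,\ \mu'\in X'}.
\]
If $X=\prod X_c$ and $X'=\prod X'_c$, this matrix is the tensor product of the matrices $\Gamma(X_c,X'_c)$. Both parts of the next lemma are instances of classical computations with moment matrices.

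\begin{lem}\label{lem:gamma}
Let $|\Omega|=1$.
\begin{enumerate}
\item All minors of $\Gamma(X,X')$ are positive. In particular, if $|X|=|X'|$, then $\Gamma(X,X')$ is invertible and its inverse has no zero entry.
\item Let $1\leq b\leq D/2$ and $\Delta=\Gamma([0,b],[0,b])^{-1}$. Then
\begin{equation}\label{eq:tau}
\frac{\Delta_{00}\Delta_{11}}{\Delta_{01}^2}=\tau(b)\coloneqq\frac43+\frac{2(D+2)}{3b(D-b)}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:beta} and the integral Cauchy--Binet formula, a $k\times k$ minor is the integral, over $0<z_1<\dots<z_k$ and against a positive density, of a product of two generalized Vandermonde determinants. These are positive, which gives (1).

For (2), consider for $0\leq l\leq b$ the polynomial
\[
p_l(z)\coloneqq\frac{(1+z)^{D+2}}{l!}\frac{d^l}{dz^l}\bigl(z^l(1+z)^{l-D-2}\bigr).
\]
It has degree $l$ and leading coefficient $(-1)^l\binom{D+1-l}{l}$. Moreover $p_l(0)=1$ and $p_l'(0)=-u_l$, where $u_l\coloneqq l(D+1-l)$. Integrate by parts $l$ times; the boundary terms vanish because $2l\leq D$. We find that $p_l$ is orthogonal to the polynomials of lower degree for the weight $(1+z)^{-D-2}$, and that its squared norm is
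\[
\binom{D+1-l}{l}\int_0^\infty z^l(1+z)^{l-D-2}\,dz=\frac1{D+1-2l}.
\]
Therefore $(D+1)!\,(\Delta_{00},\Delta_{01},\Delta_{11})=(S_0,-S_1,S_2)$, where $S_k\coloneqq\sum_{l=0}^b(D+1-2l)u_l^k$. With falling factorials we have the telescoping sum
\[
\sum_{l=0}^b(D+1-2l)\,l^{\underline k}\,(D+1-l)^{\underline k}=\frac{(b+1)^{\underline{k+1}}\,(D+1-b)^{\underline{k+1}}}{k+1},
\]
and $u_l^2=l^{\underline2}(D+1-l)^{\underline2}+Du_l$. For $v=b(D-b)$ this yields $S_1/S_0=v/2$ and $S_2/S_1=(2v+D+2)/3$. The quotient of these two ratios is $\tau(b)$.
\end{proof}

\section{Apolar algebras of powers of Perazzo forms}
A \emph{Perazzo form} is a form $\sum y_iu_i$, where the $u_i$ do not involve the variables $y$. In this section we express $h_F$ through the matrices $\Gamma$, for a class of Perazzo forms in which the $u_i$ are monomials. From now on $D\coloneqq6d$.

Let $\calA_0,\dots,\calA_k\subseteq[0,6]^\Omega$ be nonempty sets with $\calA_i\subseteq\calA_0$ for all $i$. Let $e_1,\dots,e_k$ be the standard basis of $\bbZ^k$ and let $e_0=0$. Put $n\coloneqq k+|\Omega|$ and
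\begin{equation}\label{eq:form}
\calA\coloneqq\bigcup_{i=0}^k\{e_i\}\times\calA_i\subseteq[0,6]^n,\qquad
F\coloneqq\sum_{\mu\in\calA}y_\mu\prod_{l=1}^nx_l^{\mu_l}z_l^{6-\mu_l}.
\end{equation}
This is a form of degree $6n+1$ in $|\calA|+2n$ variables. We write $j\calA$ for the $j$-fold sumset, with $0\calA=\{0\}$. For $\bfj=(j_0,\dots,j_k)\in\bbN^{k+1}$ let $\calA(\bfj)\coloneqq j_0\calA_0+\dots+j_k\calA_k$, so that
\[
j\calA=\bigsqcup_{|\bfj|=j}\{(j_1,\dots,j_k)\}\times\calA(\bfj).
\]

\begin{defn}
A \emph{window} of type $(j,j')$ is a pair of boxes $I=\prod I_c$ and $I'=\prod I'_c$, given by nonempty intervals $I_c\subseteq[0,6j]$ and $I'_c\subseteq[0,6j']$, such that for each coordinate $c$:
\begin{enumerate}
\item $0\in I_c$ or $0\in I'_c$;
\item $6j\in I_c$ or $6j'\in I'_c$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:windows}
For the form \eqref{eq:form} we have
\begin{equation}\label{eq:windows}
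h_F(d)=\sum_{|\bfj|+|\bfj'|=d}\ \prod_{i=1}^k(D+1-j_i-j'_i)\sum_{(I,I')}\rk\Gamma\bigl(\calA(\bfj)\cap I,\ \calA(\bfj')\cap I'\bigr),
\end{equation}
where the inner sum runs over the windows of type $(|\bfj|,|\bfj'|)$ in $\bbN^\Omega$.
\end{prop}
\begin{proof}
We compute the pairing \eqref{eq:pairing} for $F^d$ on monomials. To
$\sigma=\partial_{y_{\mu^1}}\cdots\partial_{y_{\mu^j}}\partial_x^{\nu}\partial_z^{\bar\nu}$
attach
\[
\mu\coloneqq\mu^1+\dots+\mu^j\in j\calA,\qquad\omega_l\coloneqq\nu_l-\mu_l,\qquad\bar\omega_l\coloneqq\bar\nu_l-(6j-\mu_l),
\]
and attach primed data to $\sigma'$. The pairing of $\sigma$ and $\sigma'$ vanishes unless $j+j'=d$, $\omega'=-\omega$, and $\bar\omega'=-\bar\omega$. In that case it equals $d!\prod_l\gamma(\mu_l+\mu'_l)$. So the matrix of the pairing is a direct sum of blocks indexed by $(j,\omega,\bar\omega)$. Within a block, the nonnegativity of the exponents means that
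\begin{equation}\label{eq:constraints}
-\omega_l\leq\mu_l\leq6j+\bar\omega_l,\qquad\omega_l\leq\mu'_l\leq6j'-\bar\omega_l.
\end{equation}
Intersect these ranges with $[0,6j]$ and $[0,6j']$. The pairs $(\omega,\bar\omega)$ for which all intersections are nonempty correspond bijectively to the windows $(I,I')$ in $\bbN^n$. After discarding repeated rows and columns, the block is $d!\,\Gamma(j\calA\cap I,\,j'\calA\cap I')$.

Next we diagonalize in the first $k$ coordinates. By Lemma~\ref{lem:gamma}(1), for $i\leq k$ there are lower unitriangular matrices $L_i,L'_i$ such that the nonzero entries of $L_i\,\Gamma(I_i,I'_i)\,(L'_i)^{\mathsf T}$ are exactly those on the main diagonal. These are the positions $(j_i,j'_i)$ with $j'_i-j_i=\min I'_i-\min I_i=\omega_i$.

As $\calA_i\subseteq\calA_0$, the set $j\calA$ is stable under lowering any positive coordinate among the first $k$. Hence the row operations $L_1\otimes\dots\otimes L_k\otimes\mathrm{id}$, applied to a row of our block, only involve rows of the block, and they act on these invertibly. The same holds for columns. They transform the block into the direct sum of nonzero multiples of the matrices in \eqref{eq:windows}, up to zero rows and columns. The summands are indexed by the pairs $(\bfj,\bfj')$ with $j_i\in I_i$, $j'_i\in I'_i$, and $j'_i-j_i=\omega_i$ for $1\leq i\leq k$.

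Finally, fix $(\bfj,\bfj')$ and $i\leq k$. Then $\omega_i$ is determined, and the lower bounds in \eqref{eq:constraints} hold automatically. The upper bounds read $j_i-6j\leq\bar\omega_i\leq6j'-j'_i$, which leaves $D+1-j_i-j'_i$ choices.
\end{proof}

The sets $\calA(\bfj)$ used below are products with a few points removed. The next lemma handles them.

\begin{lem}\label{lem:holes}
Let $X=\prod X_c$ and $X'=\prod X'_c$. Let $H\subseteq X$ and $H'\subseteq X'$ be sets, in each of which any two distinct points differ in at least two coordinates. Put $N\coloneqq\prod_c\min(|X_c|,|X'_c|)$. Let $\varepsilon=1$ if $|X_c|\leq|X'_c|$ for all $c$, and $\varepsilon=0$ otherwise. Define $\varepsilon'$ symmetrically. Then
\[
\rk\Gamma(X\setminus H,X'\setminus H')=N-\varepsilon|H|-\varepsilon'|H'|+\kappa,
\]
where $\kappa=0$ unless $\varepsilon=\varepsilon'=1$. In that case $\kappa$ is the rank of the $H'\times H$ submatrix of $\Gamma(X,X')^{-1}$.
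\end{lem}
\begin{proof}
By Lemma~\ref{lem:gamma}(1), the matrix $\Gamma=\Gamma(X,X')$ has rank $N$. Suppose that $|X_c|>|X'_c|$. Then each row of $\Gamma(X_c,X'_c)$ is a combination of the other rows. So the row of $\Gamma$ at $\mu\in H$ is a combination of the rows at points which differ from $\mu$ only in the coordinate $c$. None of these points is in $H$. Thus, if $\varepsilon=0$, we may restore the rows $H$ without changing the rank. Likewise, if $\varepsilon'=0$, we may restore the columns $H'$. This settles the case $\varepsilon=\varepsilon'=0$. If $\varepsilon=0$ and $\varepsilon'=1$, then $\Gamma$ has $N$ columns, all independent, and the rank is $N-|H'|$. The opposite case is symmetric.

If $\varepsilon=\varepsilon'=1$, then $\Gamma$ is invertible. The kernel of our matrix consists of the vectors $v$ vanishing on $H'$ such that $\Gamma v$ is supported on $H$. The map $v\mapsto\Gamma v$ identifies it with the kernel of the $H'\times H$ submatrix of $\Gamma^{-1}$, which has dimension $|H|-\kappa$.
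\end{proof}

\section{Labelled grids}
In this section we prove Theorem~\ref{teo:main} and its consequences. We first attach a form to a square grid of labels and compute its growth sequence. Then we choose the labels according to $P$.

\subsection{The form of a grid}
\begin{defn}
Fix $m$. A \emph{label} is one of the functions
\[
3,\quad4,\quad5,\quad6,\quad3+2t_i,\quad4+2t_i\qquad(1\leq i\leq m)
\]
of $\bft\in\bbN^m$. A \emph{labelled grid} is a family $\bfb=(b_c)_{c\in\Omega}$ of labels indexed by $\Omega=\{1,\dots,r\}^2$, with $r\geq2$. The \emph{content} of a row or a column is the multiset of its labels. The \emph{profile} of $\bfb$ is the multiset of the triples (label of $c$, content of its row, content of its column), for $c\in\Omega$.
\end{defn}

Let $\Hrow,\Hcol\subseteq\{0,1\}^\Omega$ be the sets of the indicator vectors of the $r$ rows and of the $r$ columns. The \emph{form of the grid} $F_{\bfb}$ is the form \eqref{eq:form} for $k=m+2$ and the sets
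\[
\calA_0\coloneqq[0,\bfb(0)],\qquad\calA_{m+1}\coloneqq\calA_0\setminus\Hrow,\qquad\calA_{m+2}\coloneqq\calA_0\setminus\Hcol,
\]
\[
\calA_i\coloneqq\bigl\{\mu\in\{0,2\}^\Omega\bigm|\mu_c=0\text{ unless $b_c$ involves }t_i\bigr\}\qquad(1\leq i\leq m).
\]

\begin{lem}\label{lem:sumsets}
For $\bft\in\bbN^m$ we have
\[
\calA(0,\bft,1,0)=[0,\bfb(\bft)]\setminus\Hrow,\qquad\calA(0,\bft,0,1)=[0,\bfb(\bft)]\setminus\Hcol.
\]
For every other $\bfj=(j_0,\bft,j_{m+1},j_{m+2})$, put $e=j_0+j_{m+1}+j_{m+2}$. Then
\[
\calA(\bfj)=\prod_c\{0,2,\dots,b_c(\bft)-b_c(0)\}\ \text{ if }e=0,\qquad
\calA(\bfj)=[0,\bfb(\bft)+(e-1)\bfb(0)]\ \text{ if }e\geq1.
\]
\end{lem}
\begin{proof}
The case $e=0$ is clear. Let $H,H'\in\{\emptyset,\Hrow,\Hcol\}$. For $e=1$ we must compute $(\calA_0\setminus H)+\calA(0,\bft,0,0)$. This sum contains $\calA_0\setminus H$ and misses $H$, because the points of the second summand have even coordinates. Take $\mu\in[0,\bfb(\bft)]\setminus\calA_0$, and subtract from each coordinate the least even number which brings it into $[0,b_c(0)]$. A coordinate that was changed is now at least $b_c(0)-1\geq2$. So the result is not in $H$, and $\mu$ lies in the sum.

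For $e\geq2$ it suffices to show that $(\calA_0\setminus H)+(\calA_0\setminus H')$ contains every $\mu\in[0,2\bfb(0)]$. If $\mu\in\calA_0\setminus H$, write $\mu=\mu+0$. If $\mu\in H$, split its support into two nonempty parts. Otherwise some coordinate satisfies $\mu_c\geq4$, and we can split $\mu$ into two points of $\calA_0$ whose $c$-th coordinates are at least $2$.
\end{proof}

Call a pair $(\bft,d)\in\bbN^m\times\bbN$ \emph{admissible} if $d\geq2|\bft|+2$. Then $D\geq12$ and all labels take values in $[3,D/2]$. Using \eqref{eq:tau}, we define the $r\times r$ matrix
\[
T_{\bfb}(\bft,d)\coloneqq\bigl(\tau(b_{uv}(\bft))\bigr)_{1\leq u,v\leq r}.
\]
We write $\bft\wedge\bft'$ for the coordinatewise minimum.

\begin{prop}\label{prop:grid}
For every labelled grid we have
\[
h_{F_{\bfb}}(d)=Q(d)-\sum_{|\bft|+|\bft'|+2=d}w(\bft,\bft')\,\cork T_{\bfb}(\bft\wedge\bft',d),
\]
where $w(\bft,\bft')\in\bbN$, and $Q$ is eventually quasi-polynomial and depends only on $m$ and the profile of $\bfb$. Moreover, with $D=12(|\bft|+1)$,
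\begin{equation}\label{eq:weight}
w(\bft,\bft)=2D^2\prod_{i=1}^m(D+1-2t_i)\prod_{c\in\Omega}\bigl(D+1-2b_c(\bft)\bigr)>0.
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sumsets}, each matrix in \eqref{eq:windows} is of the kind treated in Lemma~\ref{lem:holes}. Here $X$ is the intersection of $I$ with the product set in Lemma~\ref{lem:sumsets}, and $H$ is the intersection of $X$ with $\emptyset$, $\Hrow$, or $\Hcol$. The same applies to $X'$ and $H'$. Define $Q(d)$ as the right side of \eqref{eq:windows}, with each rank replaced by its \emph{expected value}
\begin{equation}\label{eq:expected}
N-\varepsilon|H|-\varepsilon'|H'|+\varepsilon\varepsilon'\min(|H|,|H'|).
\end{equation}
The four terms, and the factors $D+1-j_i-j'_i$, are cardinalities of Presburger families in $\bfj$, $\bfj'$, and the endpoints of the window. By \S\ref{ssec:counting}, $Q$ is eventually quasi-polynomial.

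\emph{Blocks of unexpected rank.} A rank can differ from \eqref{eq:expected} only if
\begin{equation}\label{eq:square}
|X_c|=|X'_c|\text{ for all }c,\qquad H\neq\emptyset,\qquad H'\neq\emptyset.
\end{equation}
Assume this. Then $\bfj$ and $\bfj'$ are of the first two kinds in Lemma~\ref{lem:sumsets}, with parameters $\bft,\bft'$ such that $|\bft|+|\bft'|+2=d$. The sets $X_c,X'_c$ are intervals starting at $0$ or $1$. By the definition of a window, $X_c$ ends at $b_c(\bft)$ or $X'_c$ ends at $b_c(\bft')$. So both have at least three elements, and both contain $1$. It follows that
\begin{equation}\label{eq:holecount}
|H|=r\ \text{ if }0\in X,\qquad|H|=1\ \text{ if }0\notin X,
\end{equation}
and similarly for $H'$. Indeed, if $0\notin X_c$, only the row or column through $c$ can belong to $X$.

The matrix $\Gamma(X,X')^{-1}$ has no zero entry by Lemma~\ref{lem:gamma}(1). Hence the rank is as expected if $|H|=1$ or $|H'|=1$. In the remaining case
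\[
X=X'=[0,\bfb(\bft\wedge\bft')],
\]
and $\Gamma(X,X)^{-1}=\bigotimes_c\Delta^c$ is positive definite. If $H=H'$, its $H'\times H$ submatrix is invertible, and the rank is again as expected.

Suppose finally that $\{H,H'\}=\{\Hrow,\Hcol\}$. The $u$-th row $R_u$ and the $v$-th column $C_v$ of the grid meet only in the cell $uv$. So the corresponding entry of $\bigotimes_c\Delta^c$ is
\[
\prod_{c\in\Omega}\Delta^c_{00}\cdot\prod_{c\in R_u}\frac{\Delta^c_{01}}{\Delta^c_{00}}\cdot\prod_{c\in C_v}\frac{\Delta^c_{01}}{\Delta^c_{00}}\cdot\frac{\Delta^{uv}_{00}\Delta^{uv}_{11}}{(\Delta^{uv}_{01})^2}.
\]
By Lemma~\ref{lem:gamma}(2), these entries form the matrix $T_{\bfb}(\bft\wedge\bft',d)$, up to nonzero scalings of its rows and columns. The rank of the block therefore falls short of \eqref{eq:expected} by $\cork T_{\bfb}(\bft\wedge\bft',d)$.

This proves the formula, with $w(\bft,\bft')$ the number of such blocks counted with their multiplicities in \eqref{eq:windows}. Let $\bft=\bft'$. There are two choices of $(\bfj,\bfj')$, each with multiplicity $D^2\prod_i(D+1-2t_i)$. For each $c$, the intervals $I_c,I'_c$ start at $0$ and end in $[b_c(\bft),D/2]$, and one of them ends at $D/2$. This leaves $D+1-2b_c(\bft)$ choices and gives \eqref{eq:weight}.

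\emph{Dependence on the profile.} Fix $\bfj,\bfj'$ and sum \eqref{eq:expected} over all windows. The sum of the first terms depends only on the multiset of all labels. Write $|H|$ as the sum of the indicators of $S\in X$, where $S$ ranges over $\emptyset$, $\Hrow$, or $\Hcol$. The contribution of a given $S$ to the sum of the second terms depends only on the multiset of all labels and on the content of $S$. The third term is analogous.

The last term vanishes unless \eqref{eq:square} holds. In that case, by \eqref{eq:holecount}, it is the sum over $(S,S')\in H\times H'$ of the number which is $1/r$ if $0\in X\cup X'$, and $1$ otherwise. So the total contribution of a pair $(S,S')$ depends only on the isomorphism class of the labelled set $\Omega$ with two marked subsets $S,S'$. Given the multiset of all labels, this class is determined by the contents of $S$ and $S'$ and by the labels on $S\cap S'$. The multiset of these data, over all pairs, is determined by the profile.
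\end{proof}

\subsection{A grid from any equation}
For an admissible pair $(\bft,d)$ and a label $b$ put
\[
\xi_b\coloneqq\frac{\tau(b(\bft))-\tau(3)}{\tau(4)-\tau(3)}.
\]
The denominator is nonzero as $D\geq12$. Clearly $\xi_3=0$ and $\xi_4=1$. Let $\xi$ be the vector of the other $2m+2$ numbers $\xi_b$.

\begin{lem}\label{lem:recover}
From $P\in\bbZ[t_1,\dots,t_m]$ one can compute an integer polynomial $R$ such that, for every admissible pair, $R(\xi)=0$ if and only if $P(\bft)=0$ and $d=2|\bft|+2$.
\end{lem}
\begin{proof}
We recover $D$ and $\bft$ from $\xi$ by a fixed sequence of field operations which never divides by zero. Let $v(b)=b(D-b)$. By \eqref{eq:tau},
\begin{equation}\label{eq:xi}
\xi_b=\frac{v(b)^{-1}-v(3)^{-1}}{v(4)^{-1}-v(3)^{-1}}=\frac{4(D-4)}{D-7}\cdot\frac{b-3}{b}\Bigl(1-\frac3{D-b}\Bigr).
\end{equation}
For $b=4,5,6$ put $\eta_b=b\,\xi_b/(b-3)$. These three numbers are distinct, and
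\[
q\coloneqq\frac{\eta_4-\eta_5}{\eta_5-\eta_6}=\frac{D-6}{D-4},\qquad\text{so}\qquad D=4+\frac2{1-q}.
\]
Knowing $D$, we obtain the nonzero number $v(b)$ for every label from \eqref{eq:xi}. Then $t_i$ is given by $v(4+2t_i)-v(3+2t_i)=D-7-4t_i$.

Carrying numerators and denominators through this computation, we get integer polynomials $R,R'$ such that $R'(\xi)\neq0$ and $P(\bft)^2+(d-2|\bft|-2)^2=R(\xi)/R'(\xi)$ for all admissible pairs.
\end{proof}

\begin{prop}\label{prop:encode}
From $P$ one can compute two labelled grids $\bfb,\bfb'$ with the same profile such that, for every admissible pair, $T_{\bfb'}(\bft,d)$ is invertible and
\[
\cork T_{\bfb}(\bft,d)=\begin{cases}1&\text{if $P(\bft)=0$ and $d=2|\bft|+2$},\\0&\text{otherwise}.\end{cases}
\]
\end{prop}
\begin{proof}
We use Valiant's construction \cite{Val79}. Take $R$ from Lemma~\ref{lem:recover} and write $R^2+2$ as a sum of monomials with signs $\pm1$, allowing repetitions. Build a directed graph with a source $s$ and a sink $s'$, joined by internally disjoint paths, one for each term. The weights along a path are the factors of its monomial, padded with ones so that the length is at least two, even for the sign $+$, and odd for the sign $-$. Add two more paths with all weights equal to one:
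\[
s\to a_1\to a_2\to s',\qquad s\to a_3\to a_4\to s'.
\]
Let $W$ be the weighted adjacency matrix. In a suitable order of the vertices $\mathrm{id}+W$ is unitriangular, and the $(s,s')$ entry of $(\mathrm{id}+W)^{-1}=\sum_l(-W)^l$ is $R^2+2-1-1=R^2$. Delete the row $s'$ and the column $s$ from $\mathrm{id}+W$, and call the result $A$. Then $\det A=\pm R^2$. The internal vertices give a unitriangular submatrix, so $A$ always has corank at most one.

Now replace the edges $s\to a_3$ and $a_1\to a_2$ by $s\to a_2$ and $a_1\to a_3$. The two added paths become paths of lengths two and four. The resulting matrix $A'$ has determinant $\pm(R^2+4)$, which is nonzero at rational points.

Border $A$ and $A'$ with a zero first row and column. Their entries are among the symbols $0=\xi_3$, $1=\xi_4$, and the other $\xi_b$. Replacing each $\xi_b$ by the label $b$ gives the grids $\bfb$ and $\bfb'$. They differ by exchanging, in the rows $s$ and $a_1$, the entries in the columns $a_2$ and $a_3$. This changes no content of a row or column, and the columns $a_2,a_3$ have equal contents. So the profiles agree.

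Finally, $T_{\bfb}$ is $\tau(3)$ times the all-ones matrix plus $\tau(4)-\tau(3)$ times the bordered matrix $A$, evaluated at $\xi$. Subtracting the first row from the others shows that $\cork T_{\bfb}=\cork A$. Likewise $\cork T_{\bfb'}=\cork A'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Take the grids from Proposition~\ref{prop:encode}, and let $F=F_{\bfb}$ and $G=F_{\bfb'}$. They have the same multiset of labels, so (1) holds. By Proposition~\ref{prop:grid} they share the function $Q$, and $h_G=Q$, which gives (2). If $|\bft|+|\bft'|+2=d$, then $d=2|\bft\wedge\bft'|+2$ holds exactly when $\bft=\bft'$. So (3) follows, with $w(\bft)=w(\bft,\bft)$ given by \eqref{eq:weight}.
\end{proof}

\subsection{Undecidability and initial terms}
\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
In Theorem~\ref{teo:main} we have $h_F=h_G$ if and only if $P$ has no zero in $\bbN^m$. This proves (1).

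For (2), apply the theorem to $P(\bft)^2+(u^2-|\bft|-u-v)^2$, with new variables $u,v$. If $P$ has no zero, then $h_F=h_G$ is eventually quasi-polynomial. Otherwise the support of $h_G-h_F$ is an infinite subset of $\{2u^2+2\mid u\in\bbN\}$. It has density zero, so neither $h_G-h_F$ nor $h_F$ is eventually quasi-polynomial.

For (3), let $\Sigma$ be a recursively enumerable, nonrecursive set of primes congruent to $3$ modulo $4$. Apply the theorem to
\[
P_\Sigma(p,\bft)^2+\bigl(p(u^2+1)-1-p-|\bft|-u-v\bigr)^2.
\]
Every $d$ with $h_F(d)\neq h_G(d)$ has the form $2p(u^2+1)$ with $p\in\Sigma$, and every $p\in\Sigma$ occurs in this way for large $u$. A prime $k\equiv3\pmod4$ divides no number $2(u^2+1)$. Since $h_{F^k}(d)=h_F(kd)$, for such a prime we have $h_{F^k}\neq h_{G^k}$ if and only if $k\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quartics}]
Let $u=x_1y_1$, $v=x_2y_2$, and $F_c=u^2+uv+cv^2$ for $c\in\bbK$. The algebra $\Ap(F_c^d)$ is bigraded by the degrees in $x$ and $y$. The dimension of each piece is the rank of a matrix with entries polynomial in $c$. So the set $Z_d$ of those $c$ for which $h_{F_c}(d)$ is not maximal is finite, and it contains every $c$ at which some piece drops in dimension.

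The dimension in bidegree $(2d,0)$ is the number of monomials $u^{2d-l}v^l$ occurring in $F_c^d$. The coefficient of $u^{2d-2}v^2$ is $dc+\binom d2$, so $c_d\coloneqq(1-d)/2$ lies in $Z_d$. Choose $d$ with $c_d\notin Z_1\cup\dots\cup Z_N$, and choose $c\notin Z_1\cup\dots\cup Z_N\cup Z_d$. The forms $F_{c_d}$ and $F_c$ are as required.
\end{proof}

\section{Growth and ranks}
We now turn to the positive results. The numbers $h_f(d)$ and $\delta(f)$ are unchanged by field extensions, and the field generated by the coefficients of $f$ embeds into $\bbC$. So for the lower bound we may work over $\bbC$.

\subsection{The lower bound}
\begin{lem}\label{lem:loghessian}
For a nonconstant $f\in\bbC[x_1,\dots,x_n]$, the Hessian matrix of $\log f$ has generic rank $\delta(f)$.
\end{lem}
\begin{proof}
Let $Y$ be the closure of the image of $\lambda=\nabla f/f$. The Hessian is the differential of $\lambda$, so its generic rank is $\dim Y$. Let $p$ be a general point and $T=T_{\lambda(p)}Y$. At the points near $p$ of the fiber of $\lambda$ through $p$, the Hessian has image $T$. Being symmetric, it has kernel $T^\perp$. The fiber thus has constant tangent space, and coincides with $p+T^\perp$ near $p$.

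For $v\in T^\perp$ we get $f(p+sv)=f(p)\exp(s\,\lambda(p)\cdot v)$. The left side is a polynomial in $s$, so $\lambda(p)\cdot v=0$. Hence $\lambda(p)\in T$. The differential of $(t,p)\mapsto t\lambda(p)$ therefore has image $T$ at a general point, and $\dim Y_f=\dim Y$.
\end{proof}

The next argument is a version of the standard use of peak functions in complex analysis.

\begin{prop}\label{prop:lower}
There is $c>0$ such that $h_f(d)\geq c\,d^{\delta(f)}$ for all $d\geq1$.
\end{prop}
\begin{proof}
Let $\delta=\delta(f)$. By Lemma~\ref{lem:loghessian} there are a point $p$ and a subspace $\bbC^\delta\subseteq\bbC^n$ such that $\varphi(z)=\log f(p+z)$, defined for small $z\in\bbC^\delta$, has nondegenerate Hessian at $0$. By the inverse function theorem, for small $b\in\bbC^\delta$ there is $q(b)\in\bbC^\delta$ with
\[
\nabla\varphi(b+q(b))=\nabla\varphi(b)+\bar b,\qquad q(b)\to0\ \text{ as }b\to0.
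\]
Consider the real function
\[
\psi_b(z)\coloneqq\operatorname{Re}\bigl(\varphi(z+q(b))-\varphi(z)\bigr)-\tfrac12\|z\|^2.
\]
It has a critical point at $z=b$. The second derivatives of the first summand tend to zero uniformly as $b\to0$. So there is a ball $B$ around $0$ such that, for $b\in B$, the real Hessian of $\psi_b$ is at most $-\frac12\mathrm{id}$ on $B$. Hence $\psi_b(a)-\psi_b(b)\leq-\frac14\|a-b\|^2$ for $a,b\in B$.

Fix $C>0$ such that $\sum_{0\neq v\in\bbZ[i]^\delta}\exp(-C^2\|v\|^2/4)<1$. The set $S\coloneqq B\cap(C/\sqrt d)\,\bbZ[i]^\delta$ has at least $c\,d^\delta$ elements, for some $c>0$ independent of $d$. After scaling its rows and columns, the matrix
\[
\bigl(f(p+a+q(b))^d\bigr)_{a,b\in S}
\]
has entries of absolute value $\exp\bigl(d(\psi_b(a)-\psi_b(b))\bigr)$. By the choice of $C$, the scaled matrix is strictly diagonally dominant, hence invertible. Therefore $h_f(d)\geq|S|$.
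\end{proof}

\subsection{The upper bound}
We use reduction modulo primes and the $p$-curvature of a connection, in the spirit of Katz \cite{Kat70}.

\begin{lem}\label{lem:nilpotent}
If a polynomial $g$ vanishes on $Y_f$, then there is $M$ such that $g(\partial)^M\circ f^d=0$ for all $d$.
\end{lem}
\begin{proof}
Let $\Lambda\subseteq\bbK$ be the ring generated by the coefficients of $f$ and $g$. On $E=\Lambda[t,x_1,\dots,x_n]$ consider the commuting operators $\theta_i=\partial_i+t\,\partial_if$. We have $g(\partial)^Me^{tf}=e^{tf}\cdot g(\theta)^M(1)$ as power series in $t$. So it suffices to show that $g(\theta)$ is nilpotent in the ring $E_0\coloneqq\Lambda[t,\theta]/\Ann(1)$, which we identify with the submodule $\Lambda[t,\theta]\cdot1$ of $E$.

Let $p$ be a prime. In characteristic $p$, Jacobson's formula gives $(\partial_i+a)^p=\partial_i^p+a^p+\partial_i^{p-1}(a)$ for every polynomial $a$, and $\partial_i^p=0$. Thus $\theta_i^p$ acts on $E/pE$ as multiplication by $(t\,\partial_if)^p$. Consequently $g(\theta)^p$ acts as $g(t\nabla f)^p=0$, and $g(\theta)^p(1)\in pE$.

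Filter $E$ by $E_l=\sum_{|\nu|\leq l}x^\nu E_0$. Since $[\theta_i,x_j]$ is a constant, the associated graded module is a cyclic module over the commutative polynomial ring $\Lambda[t,\theta,x]$. This ring is Noetherian, so the $\bbZ$-torsion of the graded module is killed by a single integer $N\geq1$. For $p\nmid N$, the quotient $E/E_0$ then has no $p$-torsion. Hence $pE\cap E_0=pE_0$, and $g(\theta)^p\in pE_0$.

The ring $E_0[1/N]$ is finitely generated over $\bbZ$. Each of its maximal ideals contains a prime $p\nmid N$, and so contains $g(\theta)$. As this ring is Jacobson, $g(\theta)$ is nilpotent in it. Finally, $E_0$ has no $\bbZ$-torsion, so $g(\theta)$ is nilpotent in $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:growth}]
The lower bound is Proposition~\ref{prop:lower}. Apply Lemma~\ref{lem:nilpotent} to homogeneous generators of the ideal of the cone $Y_f$. We obtain a homogeneous ideal $J\subseteq\calD$ with zero set $Y_f$ which annihilates all powers of $f$. Then
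\[
h_f(d)\leq\dim_{\bbK}(\calD/J)_{\leq d\deg f}=O\bigl(d^{\delta(f)}\bigr).\qedhere
\]
\end{proof}

\subsection{Ranks of powers}
\begin{proof}[Proof of Theorem~\ref{teo:ranks}]
The algebra $\Ap(F^d)$ has $ed+1$ nonzero graded pieces. So Theorem~\ref{teo:growth} gives $\cat F^d\geq c\,d^{\delta-1}$ for some $c>0$. The ideal $J$ from the previous proof has height $n-\delta$, so it contains a homogeneous regular sequence $g_1,\dots,g_{n-\delta}$. Add $\delta-1$ general forms of degree $ed+1$, which annihilate $F^d$ for degree reasons. We obtain a finite complete intersection apolar to $F^d$, whence
\[
\smrk F^d\leq(ed+1)^{\delta-1}\prod_i\deg g_i .
\]
Now (1) follows from \eqref{eq:ranks}.

Part (2) uses the usual local apolar scheme, compare \cite[\S2.3]{FJM}. The ideal generated by $\Ann(F^d)$ in $\calD[\partial_0]$ is saturated, since $\partial_0$ is a nonzerodivisor modulo it. It defines a scheme of degree $h_F(d)$ apolar to $x_0^{ed}F^d$. On the other hand,
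\[
\Ap(x_0^{ed}F^d)=\bbK[\partial_0]/(\partial_0^{ed+1})\otimes\Ap(F^d)
\]
has dimension $h_F(d)$ in the middle degree $ed$. We conclude by \eqref{eq:ranks}. For the last assertion of the theorem, replace the forms $F,G$ of Theorem~\ref{teo:main} by $x_0^eF$ and $x_0^eG$.
\end{proof}

\end{document}
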